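\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Bij}{\operatorname{Bij}}

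\title{Realizing Compatible Pairs of Transfer Systems by Operads of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo proved that a pairing of $N_\infty$-operads determines a compatible pair of transfer systems, and that a compatible pair arises in this way whenever its additive member is complete. We give short, self-contained proofs of both theorems. The second is reduced to an observation about stabilizers of words in a free monoid. With a partially commutative monoid, the same method realizes every compatible pair, as those authors conjectured.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a finite group $G$ acts, a homotopy commutative operation may come with transfers between the fixed points of some subgroups and not of others. The $N_\infty$-operads of Blumberg and Hill \cite{BH15} describe the possibilities. The transfers that such an operad provides are recorded by a relation on the subgroups of $G$, its \emph{transfer system} \cite{BBR21,Rub21b}. Every transfer system occurs, by theorems of Bonventre--Pereira, Guti\'errez--White, and Rubin \cite{BP21,GW18,Rub21a}.

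A ring has two operations, and one distributes over the other. For operads, distributivity is expressed by May's \emph{pairings} \cite{May77}. For transfer systems, it is expressed by the \emph{compatible pairs} of Blumberg--Hill and Chan \cite{BH22,Cha24}. Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo \cite{CCM} compare these notions, with one main theorem in each direction. Our purpose is to simplify the proofs of these two results, Theorems A and B of their paper.

\begin{introtheorem}[Theorem \ref{thm:necessary}]\label{intro:A}
If an $N_\infty$-operad $\cP$ acts on an $N_\infty$-operad $\cQ$ through a pairing, then their transfer systems form a compatible pair $(\cT_\cP,\cT_\cQ)$.
\end{introtheorem}

Our proof of Theorem \ref{intro:A} produces the same fixed point as the original. We index operads by finite sets, and this removes the coset representatives, the two preparatory lemmas, and the computation with permutations in \cite[Section 5]{CCM}. For the converse direction, call a pair of transfer systems \emph{realizable} if it is $(\cT_\cP,\cT_\cQ)$ for some pairing of $N_\infty$-operads.

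\begin{introtheorem}[Theorem \ref{thm:complete}]\label{intro:B}
For any finite group $G$ and any $G$-transfer system $\cT_m$, the pair $(\cT_m,\cT_c)$ is realizable, where $\cT_c$ is the complete transfer system.
\end{introtheorem}

Here the argument is different. The proof in \cite{CCM} extracts a pairing of monoids from the linear isometries and Steiner operads, and coinduces the resulting operads to $G$. It then cuts the multiplicative operad down to size using the main theorem of a separate paper of Szczesny \cite{Szc25}, which is proved by means of an auxiliary operad in $G$-posets. We use none of these steps. We turn $\cT_m$ into an alphabet on which $G$ acts, and take the operations to be families of words. The stabilizer of a word can be computed one letter at a time, and this identifies the transfer system in a few lines (Lemma \ref{lem:words}). In particular, we do not assume that individual transfer systems are realized by $N_\infty$-operads. That statement is reproved along the way.

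A modest change to the additive operad removes the completeness hypothesis, and so proves \cite[Conjecture 1.2]{CCM}.

\begin{introtheorem}[Theorem \ref{thm:general}]\label{intro:C}
A pair of transfer systems for a finite group is realizable if and only if it is compatible.
\end{introtheorem}

To our knowledge, only special cases were known. Besides those in \cite{CCM}, Aitken \cite[Corollary 3.16]{Ait26} treats abelian groups when the additive transfer system comes from a little disks operad. Theorem \ref{intro:C} also settles the three cases left open for $\Sigma_3$ in \cite[Table 1]{CCM}. The proofs of Theorems \ref{intro:A} and \ref{intro:B} do not depend on it.

Several of our tools are borrowed, although we prove what we need about them. The operad of a monoid is Giraudo's \cite{Gir15}. Disjointness relations are the intersection monoid structures of Szczesny \cite{Szc25}, whose dyadic interval monoid is a non-equivariant precursor of our monoid of words. The formula \eqref{eq:lambda} for the pairing comes from \cite[Section 6]{CCM}. The passage from sets to spaces is Rubin's \cite{Rub21a}, and our operads of words are close in spirit to his free operads on admissible sets. Partially commutative monoids are due to Cartier and Foata \cite{CF69}. What we add is the equivariant alphabet, the additive operads of Section \ref{sec:realize}, and the two stabilizer arguments, Lemmas \ref{lem:words} and \ref{lem:key}.

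\subsection{Notation}
The group $G$ is finite, and $H,J,K,L$ denote subgroups. The stabilizer in $H$ of a point $s$ is $H_s$. We put $\underline n=\{1,\dots,n\}$. Spaces are compactly generated and weakly Hausdorff.

\section{Operads, transfer systems, and pairings}

This section fixes the definitions. They agree with those of \cite{CCM}, except that the inputs of an operation are labeled by an arbitrary finite set.

\subsection{Operads}
All operads are symmetric operads in $\Set^G$ or $\Top^G$. They are \emph{reduced}, meaning that $\cO(0)$ is a point, and their identities are $G$-fixed. For a set $S$ with $n$ elements, put
\[
\cO(S)=\cO(n)\times_{\Sigma_n}\Bij(S,\underline n).
\]
This $G$-object is functorial in bijections of $S$, and composition takes the form
\[
\gamma\colon \cO(S)\times\prod_{s\in S}\cO(X_s)\longrightarrow\cO\Big(\coprod_{s\in S}X_s\Big).
\]
If $S$ is an $H$-set, we let $H$ act on $\cO(S)$ through $G$ and through $S$ simultaneously. Then $\cO(S)^H\cong\cO(n)^\Gamma$, where $\Gamma\le G\times\Sigma_n$ is the graph of the action of $H$ on $S\cong\underline n$. We call $S$ \emph{admissible} if $\cO(S)^H\neq\emptyset$.

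An operad is \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely on $\cO(n)$. An \emph{$N_\infty$-operad} is a $\Sigma$-free operad in $\Top^G$ such that, for all $n$, the space $\cO(n)^G$ is non-empty and $\cO(n)^\Gamma$ is empty or contractible for each $\Gamma\le G\times\Sigma_n$.

\subsection{Transfer systems}
A \emph{transfer system} is a partial order $\to$ on the subgroups of $G$ that refines inclusion, is invariant under conjugation, and is closed under restriction: $K\to H$ and $L\le H$ imply $K\cap L\to L$. The \emph{complete} transfer system $\cT_c$ is inclusion itself.

An $N_\infty$-operad $\cO$ has a transfer system $\cT_\cO$, in which $K\to H$ when the $H$-set $H/K$ is admissible \cite{BH15,Rub21b}. The admissible sets make up the \emph{indexing system} of $\cO$. They are closed under invariant subsets (fill the unwanted inputs with the point of $\cO(0)$) and disjoint unions (compose with a point of $\cO(2)^G$). Thus a finite $H$-set is admissible exactly when its orbits are.

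\begin{definition}[\cite{Cha24}]
A pair $(\cT_m,\cT_a)$ of transfer systems, with arrows $\to_m$ and $\to_a$, is \emph{compatible} if for all $K,L\le H$,
\begin{equation}\label{eq:compatible}
K\to_m H\quad\text{and}\quad K\cap L\to_a K\qquad\Longrightarrow\qquad L\to_a H .
\end{equation}
\end{definition}

The requirement $\cT_m\le\cT_a$, often listed separately, is the case $L=K$.

\subsection{Pairings}

\begin{definition}[{\cite[Definition VI.1.6]{May77}}]\label{def:pairing}
A \emph{pairing} of $\cP$ and $\cQ$, or an \emph{action} of $\cP$ on $\cQ$, consists of $G$-maps
\[
\lambda\colon\cP(R)\times\prod_{r\in R}\cQ(X_r)\longrightarrow\cQ\Big(\prod_{r\in R}X_r\Big),
\]
one for each finite family $(X_r)_{r\in R}$ of finite sets, with the following properties.
\begin{enumerate}
\item (\emph{naturality}) The maps $\lambda$ commute with isomorphisms of families, that is, with a bijection $\sigma\colon R\to R'$ together with bijections $X_r\to X'_{\sigma(r)}$.
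\item (\emph{units}) $\lambda(\id;x)=x$ and $\lambda(p;(\id)_r)=\id$, the latter including $R=\emptyset$.
\item (\emph{associativity}) $\lambda\big(\gamma(p;(p_r)_r);(x_{r,q})_{r,q}\big)=\lambda\big(p;(\lambda(p_r;(x_{r,q})_q))_r\big)$.
\item (\emph{distributivity}) For $x_r\in\cQ(X_r)$ and $y_{r,i}\in\cQ(Y_{r,i})$, where $i\in X_r$,
\[
\lambda\big(p;(\gamma(x_r;(y_{r,i})_i))_r\big)=\gamma\big(\lambda(p;(x_r)_r);(\lambda(p;(y_{r,t_r})_r))_t\big).
\]
Here $t$ ranges over $\prod_rX_r$, and $\prod_r\coprod_iY_{r,i}$ is identified with $\coprod_t\prod_rY_{r,t_r}$.
\end{enumerate}
\end{definition}

One recovers the numbered form in \cite[Section 4.2]{CCM} by ordering sums in blocks and products lexicographically. Naturality becomes the two axioms on permutations, and the identification in (d) becomes the permutation $\nu$. The axiom on inputs from $\cQ(0)$ holds automatically because $\cQ$ is reduced.

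\subsection{From sets to spaces}
Say that an operad $\cO$ in $\Set^G$ \emph{realizes} a transfer system if it is $\Sigma$-free, each $\cO(n)^G$ is non-empty, and $H/K$ is admissible precisely when $K\to H$.

\begin{lemma}[{cf.\ \cite[Section 3]{Rub21a}}]\label{lem:E}
Suppose that operads $\cP$ and $\cQ$ in $\Set^G$ realize $\cT_m$ and $\cT_a$, and that $\cP$ acts on $\cQ$. Then $(\cT_m,\cT_a)$ is realizable.
\end{lemma}

\begin{proof}
Let $EX$ be the geometric realization of the simplicial set $[q]\mapsto X^{q+1}$. It is empty if $X$ is empty and contractible otherwise. The functor $E$ preserves finite products, hence operads and pairings. Also $(EX)^\Gamma=E(X^\Gamma)$ for any action of a finite group $\Gamma$. So $E\cP$ and $E\cQ$ are $N_\infty$-operads with the same admissible sets as $\cP$ and $\cQ$.
\end{proof}

\section{Compatible pairs from pairings of \texorpdfstring{$N_\infty$}{N-infinity}-operads}

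We now prove Theorem \ref{intro:A}. Part (a) below is its formulation for indexing systems, \cite[Theorem 5.1]{CCM}, and part (b) is its formulation for transfer systems. For a $K$-set $X$, the coinduced $H$-set $\Map_K(H,X)$ has the action $(hf)(h')=f(h'h)$.

\begin{theorem}\label{thm:necessary}
Let $\lambda$ be a pairing of $N_\infty$-operads $\cP$ and $\cQ$.
\begin{enumerate}
\item If $H/K$ is $\cP$-admissible and $X$ is a $\cQ$-admissible $K$-set, then $\Map_K(H,X)$ is $\cQ$-admissible.
\item The pair $(\cT_\cP,\cT_\cQ)$ is compatible.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $(X_r)_{r\in H/K}$ be the fibers of $H\times_KX\to H/K$. The group $H$ acts on this family, and the $H$-set of sections $\prod_rX_r$ is $\Map_K(H,X)$. Choose $p\in\cP(H/K)^H$ and $x\in\cQ(X)^K$. The translates $x_{hK}=hx\in\cQ(X_{hK})$ are well defined and form an $H$-fixed family. Since $\lambda$ is natural and $G$-equivariant, $\lambda(p;(x_r)_r)$ is an $H$-fixed point of $\cQ(\prod_rX_r)$.

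(b) Under the hypotheses of \eqref{eq:compatible}, part (a) applies to $X=K/(K\cap L)\amalg\{*\}$. Define $f\in\Map_K(H,X)$ by $f(k\ell)=k(K\cap L)$ for $k\in K$ and $\ell\in L$, and by $f=*$ outside $KL$. Then $L$ fixes $f$. If $h$ fixes $f$, then $f(h)=f(1)$, which forces $h\in L$. Hence $H/L$ is an orbit of a $\cQ$-admissible set.
\end{proof}

\section{Building operads from words}

We first recall how monoids give rise to operads and pairings. We then attach a monoid to each transfer system.

\subsection{Operads and pairings from monoids}
A \emph{$G$-monoid} is a monoid $M$ on which $G$ acts by automorphisms. It defines an operad $\cO(M)$ in $\Set^G$ by
\[
\cO(M)(S)=\Map(S,M),\qquad \gamma(x;(y_s)_s)(s,i)=x(s)\,y_s(i),\qquad \id=1 .
\]
For an $H$-set $S$, the $H$-fixed points of $\cO(M)(S)$ are the $H$-equivariant maps $S\to M$. Any suboperad consisting of injective maps is $\Sigma$-free.

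\begin{definition}
A \emph{disjointness relation} on $M$ is a symmetric, irreflexive, $G$-invariant relation $\perp$ such that $x\perp y$ implies $uxv\perp uyw$ for all $u,v,w\in M$. We write $\cO^\perp(M)(S)$ for the set of maps $x\colon S\to M$ with $x(s)\perp x(s')$ whenever $s\neq s'$.
\end{definition}

The condition on products makes $\cO^\perp(M)$ a suboperad, and irreflexivity makes it $\Sigma$-free.

\begin{lemma}\label{lem:pairing}
Let $M$ and $N$ be $G$-monoids, with a disjointness relation on $M$. Let $(m,x)\mapsto m_*x$ be a $G$-equivariant action of $M$ on $N$ by monoid endomorphisms, such that $m_*x$ and $m'_*y$ commute whenever $m\perp m'$. Then $\cO^\perp(M)$ acts on every suboperad $\cQ\subseteq\cO(N)$ that is preserved by all the $m_*$, through the formula
\begin{equation}\label{eq:lambda}
\lambda(p;(x_r)_r)(t)=\prod_{r\in R}p(r)_*x_r(t_r),\qquad t\in\prod_{r\in R}X_r .
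\end{equation}
\end{lemma}

\begin{proof}
The factors in \eqref{eq:lambda} commute, so the product needs no ordering of $R$. It is therefore natural, and it is $G$-equivariant. Number $R$ as $1,\dots,k$. Starting from $\id$, we obtain \eqref{eq:lambda} by inserting $p(1)_*x_1$, then inserting $p(2)_*x_2$ into every input, and so on. Thus $\lambda$ takes values in $\cQ$.

The unit axioms follow from $1_*x=x$ and $m_*1=1$. Both sides of the associativity axiom send $(t_{r,q})$ to $\prod_{r,q}(p(r)p_r(q))_*x_{r,q}(t_{r,q})$. To check distributivity, evaluate at a point $(t_r,u_r)_r$ with $u_r\in Y_{r,t_r}$, and put $\alpha_r=p(r)_*x_r(t_r)$ and $\beta_r=p(r)_*y_{r,t_r}(u_r)$. The two sides are $\prod_r\alpha_r\beta_r$ and $(\prod_r\alpha_r)(\prod_r\beta_r)$. They agree because $\beta_r$ commutes with $\alpha_{r'}$ for $r\ne r'$.
\end{proof}

\subsection{The words of a transfer system}
Fix a transfer system $\cT$. Its \emph{alphabet} is the $G$-set
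\[
A_\cT=\coprod_{K\to H}G/K\times\NN ,
\]
with one summand for each arrow of $\cT$, including the identities. The \emph{blocks} of $A_\cT$ are the fibers of the $G$-map $A_\cT\to\coprod_{K\to H}G/H$ given by $(gK,i)\mapsto gH$.

\begin{lemma}\label{lem:letters}
The alphabet has the following properties.
\begin{enumerate}
\item If the $L$-orbit of a letter $a$ lies in one block, then $L_a\to L$.
\item Each $H$-set $H/K$ with $K\to H$, and each finite trivial $G$-set, embeds equivariantly in $A_\cT$ with image in one block.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $a=(gK,i)$ lie in the summand $K\to H$. The hypothesis says that $L\le gHg^{-1}$, so $L_a=L\cap gKg^{-1}\to L$ by conjugation and restriction. For (b), use $H/K\times\{0\}$ in the summand $K\to H$, and the summand $G\to G$, which is an infinite block of fixed letters.
\end{proof}

Let $W_\cT$ be the free monoid on $A_\cT$, with $G$ acting letter by letter. Declare two words disjoint if they have the form $wau$ and $wbv$, where $a$ and $b$ are distinct letters of the same block. This is a disjointness relation.

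\begin{lemma}\label{lem:words}
Let $w\in W_\cT$, and suppose that $hw=w$ or $hw\perp w$ for every $h\in H$. Then $H_w\to H$.
\end{lemma}

\begin{proof}
Write $w=a_1\cdots a_n$, and let $H_i$ be the stabilizer in $H$ of $a_1\cdots a_i$. If $h\in H_{i-1}$ moves $a_i$, then $hw$ and $w$ first differ in position $i$, so $ha_i$ is in the block of $a_i$. Lemma \ref{lem:letters}(a) gives $H_i\to H_{i-1}$. Hence $H_w=H_n\to\cdots\to H_0=H$.
\end{proof}

\begin{proposition}\label{prop:single}
The operad $\cO^\perp(W_\cT)$ realizes $\cT$.
\end{proposition}

\begin{proof}
Distinct letters of a block are disjoint words, so Lemma \ref{lem:letters}(b) supplies all the required fixed points. Conversely, let $x\colon H/K\to W_\cT$ be equivariant with pairwise disjoint values. The word $w=x(K)$ has $H_w=K$ and satisfies the hypothesis of Lemma \ref{lem:words}. Thus $K\to H$.
\end{proof}

\section{Pairs of \texorpdfstring{$N_\infty$}{N-infinity}-operads from compatible transfer systems}\label{sec:realize}

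Throughout this section $M=W_{\cT_m}$, so that $\cP=\cO^\perp(M)$ realizes $\cT_m$. By Lemmas \ref{lem:E} and \ref{lem:pairing}, it remains to find a suitable monoid $N$ and a suboperad $\cQ\subseteq\cO(N)$ realizing the additive transfer system. We do this first for Theorem \ref{intro:B} and then for Theorem \ref{intro:C}.

\subsection{The complete case}

\begin{theorem}\label{thm:complete}
The pair $(\cT_m,\cT_c)$ is realizable for every transfer system $\cT_m$.
\end{theorem}

\begin{proof}
Let $W=W_{\cT_c}$ and $N=\Map(M,W)$, with the pointwise product and the conjugation action of $G$. Define a disjointness relation on $N$ by setting $x\perp y$ if $x(d)\perp y(d)$ for some $d\in M$, and let $\cQ=\cO^\perp(N)$. The constant functions give an inclusion $\cO^\perp(W)\subseteq\cQ$. By Proposition \ref{prop:single}, the $\Sigma$-free operad $\cQ$ therefore has $G$-fixed points in all arities and admits every orbit. That is, it realizes $\cT_c$.

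Since $M$ is free, left multiplication by $m\in M$ is injective, and we may define
\[
(m_*x)(md)=x(d),\qquad (m_*x)(d')=1\quad\text{for }d'\notin mM .
\]
This is a $G$-equivariant action by monoid endomorphisms. It preserves $\perp$, and hence $\cQ$. If $m\perp m'$, then $mM\cap m'M=\emptyset$, so $m_*x$ and $m'_*y$ have disjoint supports and commute. Now apply Lemmas \ref{lem:pairing} and \ref{lem:E}.
\end{proof}

\subsection{The general case}
Let $(\cT_m,\cT_a)$ be compatible, and put $A=A_{\cT_a}$. In the previous proof, letters placed at any two distinct points of $M$ commute. We now keep only the commutation that Lemma \ref{lem:pairing} demands. Let $N$ be the monoid with generating set $M\times A$ and relations
\[
(d,a)(d',a')=(d',a')(d,a)\qquad\text{for }d\perp d' .
\]
The formulas $g(d,a)=(gd,ga)$ and $m_*(d,a)=(md,a)$ respect these relations. They make $N$ a $G$-monoid with an equivariant action of $M$. If $m\perp m'$, then $md\perp m'd'$ for all $d$ and $d'$, so $m_*x$ and $m'_*y$ commute. We need one standard property of presentations of this kind.

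\begin{lemma}\label{lem:cancel}
If $(d,a)y=(d',a')y'$ in $N$, then either $d\perp d'$, or else $(d,a)=(d',a')$ and $y=y'$.
\end{lemma}

\begin{proof}
Words representing the two sides are related by a sequence of swaps of adjacent generators with disjoint first coordinates. Suppose that $d\not\perp d'$. No swap exchanges $(d,a)$ with $(d',a')$, so the subword formed by all occurrences of these generators never changes. Its first letter shows that $(d,a)=(d',a')$. Deleting the first occurrence of $(d,a)$ from every word in the sequence turns each swap into a swap or an equality. Hence $y=y'$.
\end{proof}

\begin{definition}\label{def:branching}
The \emph{branching} maps $x\colon S\to N$, for $S$ finite, are defined recursively by two rules.
\begin{enumerate}
\item If $|S|\le1$, the constant map with value $1$ is branching.
\item Let $d\in M$, let $a\colon S\to A$ take values in one block, and let $y\colon S\to N$ be branching on each fiber of $a$. Then $x(s)=(d,a(s))\,y(s)$ is branching.
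\end{enumerate}
Let $\cQ(S)$ be the set of branching maps $S\to N$.
\end{definition}

The inductions below are on this recursive construction.

\begin{lemma}\label{lem:suboperad}
The branching maps form a $\Sigma$-free suboperad $\cQ\subseteq\cO(N)$ that is preserved by all the $m_*$.
\end{lemma}

\begin{proof}
Both rules are invariant under $G$, under the $m_*$, and under relabeling $S$. Rule (a) provides the identity and the point of $\cQ(\emptyset)$. Let $x$ and $(z_s)_{s\in S}$ be branching. If $x$ comes from (a), the composite $\gamma(x;(z_s)_s)$ is empty or is the only $z_s$. If $x$ comes from (b), the composite is
\[
(s,i)\longmapsto(d,a(s))\,y(s)z_s(i).
\]
By induction, $(s,i)\mapsto y(s)z_s(i)$ is branching on each fiber of $(s,i)\mapsto a(s)$, so the composite is branching.

Finally, branching maps are injective. Indeed, in (b), the equality $x(s)=x(s')$ gives $a(s)=a(s')$ and $y(s)=y(s')$ by Lemma \ref{lem:cancel}, and then $s=s'$ by induction.
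\end{proof}

The next lemma is the only point in the construction where compatibility is used.

\begin{lemma}\label{lem:key}
If $S$ is an $H$-set and $x\colon S\to N$ is branching and $H$-equivariant, then $H_s\to_aH$ for every $s\in S$.
\end{lemma}

\begin{proof}
We use induction on $x$, for all subgroups $H$ at once. The claim is trivial for rule (a). Let $x$ be given by rule (b), and fix $s\in S$. For $h\in H$ and $t\in S$, equivariance reads
\begin{equation}\label{eq:equivariance}
(d,a(ht))\;y(ht)=(hd,ha(t))\;hy(t).
\end{equation}
Lemma \ref{lem:cancel} shows that $hd=d$ or $hd\perp d$ for every $h\in H$. Setting $K=H_d$, we get $K\to_mH$ from Lemma \ref{lem:words}.

For $h\in K$, Lemma \ref{lem:cancel} applied to \eqref{eq:equivariance} shows that the maps $a$ and $y$ are $K$-equivariant. In particular, the $K$-orbit of $a(s)$ lies in one block, so $J=K_{a(s)}$ satisfies $J\to_aK$ by Lemma \ref{lem:letters}(a). The restriction of $y$ to the fiber over $a(s)$ is branching and $J$-equivariant, so $J_s\to_aJ$ by induction. As $a$ is $K$-equivariant, $J_s=K_s=K\cap H_s$. Therefore $K\cap H_s\to_aK$, and \eqref{eq:compatible} with $L=H_s$ yields $H_s\to_aH$.
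\end{proof}

\begin{theorem}\label{thm:general}
A pair $(\cT_m,\cT_a)$ of $G$-transfer systems is realizable if and only if it is compatible.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm:necessary}. For a compatible pair, take $N$ and $\cQ$ as above. If $a\colon S\to A$ is one of the embeddings of Lemma \ref{lem:letters}(b), then $s\mapsto(1,a(s))$ is an equivariant branching map, where $1\in M$ is the empty word. So each $\cQ(n)^G$ is non-empty, and $H/K$ is admissible whenever $K\to_aH$. By Lemma \ref{lem:key}, no other orbit is admissible. Together with Lemma \ref{lem:suboperad}, this shows that $\cQ$ realizes $\cT_a$. Lemma \ref{lem:pairing} gives an action of $\cP$ on $\cQ$, and Lemma \ref{lem:E} finishes the proof.
\end{proof}

We close by explaining why $\cQ$ is defined recursively and not by pairwise disjointness.

\begin{remark}
Take $G=C_2\times C_2$, let $\cT_m$ be equality, and let the non-identity arrows of $\cT_a$ be $1\to C$ for the three subgroups $C$ of order two. For each $C$ choose a letter $a_C$ in the summand $1\to C$ of $A$, and choose three pairwise disjoint $G$-fixed words $d_C\in M$. The three factors of $x=\prod_C(d_C,a_C)$ commute. If $g$ generates $C$, then $x$ and $gx$ can be written to begin with $(d_C,a_C)$ and $(d_C,ga_C)$. Hence $x\perp gx$ for all $g\neq1$, in any disjointness relation on $N$ that separates $(d,a)$ from $(d,b)$ for distinct letters $a,b$ of a block. The operad $\cO^\perp(N)$ would then admit $G/1$, although $1\not\to_aG$.
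\end{remark}

\end{document}
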